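\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[A short proof of a sharp inequality relating Yamabe invariants]
{A Short Proof of a Sharp Inequality Relating Yamabe Invariants on
Asymptotically Poincar\'e--Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X^{n},g_{+})$ be asymptotically Poincar\'e--Einstein with
$Ric\geq-(n-1)$. X.~Wang and Z.~Wang found a sharp lower bound for the type II
Yamabe invariant of $\overline{X}$ in terms of the Yamabe invariant at
infinity. We give a short proof of their theorem, equality case included, by
mean curvature comparison along geodesics issuing from infinity.
\end{abstract}

\maketitle

\section{Introduction}

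On a compact manifold with boundary the Yamabe problem takes two forms,
according to whether one normalizes the volume of the manifold or the area of
its boundary. We are concerned with the second. Given $(M^{n},g)$, $n\geq3$,
with boundary $\Sigma$, scalar curvature $R$ and mean curvature $H$ (the sum of
the principal curvatures), put
\[
E_{g}(u)=\int_{M}\Big(\frac{4(n-1)}{n-2}|\nabla u|^{2}+Ru^{2}\Big)dv_{g}
+2\int_{\Sigma}Hu^{2}\,d\sigma_{g}.
\]
Since $E_{\varphi^{4/(n-2)}g}(u)=E_{g}(\varphi u)$, the number
\[
Q(M,\Sigma,[g])=\inf_{u\in H^{1}(M),\ u|_{\Sigma}\neq0}
\frac{E_{g}(u)}
{\big(\int_{\Sigma}|u|^{2(n-1)/(n-2)}d\sigma_{g}\big)^{(n-2)/(n-1)}}
\]
depends only on the conformal class. It is called the type II Yamabe
invariant. For the Euclidean ball it equals $2(n-1)\omega_{n-1}^{1/(n-1)}$,
where $\omega_{n-1}$ is the volume of $\mathbb{S}^{n-1}$. The basic existence
criterion, due to Escobar \cite{E}, is that
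\begin{equation}\label{esc}
\begin{gathered}
\text{if }-\infty<Q(M,\Sigma,[g])<2(n-1)\omega_{n-1}^{1/(n-1)},\\
\text{then the infimum is attained by a positive function.}
\end{gathered}
\end{equation}
The boundary has a Yamabe invariant of its own,
\[
Y(\Sigma)=\inf_{h\in[g|_{\Sigma}]}
V(h)^{-\frac{n-3}{n-1}}\int_{\Sigma}R_{h}\,d\sigma_{h},
\]
where $V(h)$ is the volume of $(\Sigma,h)$. For $n=3$ it is $4\pi\chi(\Sigma)$.

Now let $(X^{n},g_{+})$ be conformally compact, so that
$\overline{g}=\overline{r}^{2}g_{+}$ extends to a metric on $\overline{X}$ for
a defining function $\overline{r}$ of $\Sigma=\partial\overline{X}$. When
$g_{+}$ is Einstein, Chen, Lai and Wang \cite{CLW} bounded
$Q(\overline{X},\Sigma,[\overline{g}])$ from below in terms of $Y(\Sigma)$,
assuming that a minimizer exists; see also Raulot \cite{R1,R2}. X.~Wang and
Z.~Wang removed this assumption in \cite{WW1}, and in \cite{WW2} they relaxed
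the Einstein equation. One calls $g_{+}$ \emph{asymptotically
Poincar\'e--Einstein} if
\[
|Ric(g_{+})+(n-1)g_{+}|_{g_{+}}=o(\overline{r}^{2}).
\]
Our purpose is to give a simpler proof of their result.

\begin{theorem}[Wang--Wang \cite{WW2}]\label{main}
Suppose that $(X^{n},g_{+})$ is conformally compact and asymptotically
Poincar\'e--Einstein, that $Ric(g_{+})\geq-(n-1)g_{+}$, and that
$Y(\Sigma)\geq0$. Then
\begin{align*}
Q(\overline{X},\Sigma,[\overline{g}])&\geq2\sqrt{\frac{n-1}{n-2}\,Y(\Sigma)}
&&\text{for }n\geq4,\\
Q(\overline{X},\Sigma,[\overline{g}])&\geq4\sqrt{2\pi\chi(\Sigma)}
&&\text{for }n=3.
\end{align*}
Equality occurs exactly when $(X^{n},g_{+})$ is isometric to $\mathbb{H}^{n}$.
\end{theorem}

\begin{remark}
The theorem contains the rigidity theorem of Dutta--Javaheri \cite{DJ} and
Li--Qing--Shi \cite{LQS}: if the conformal infinity is the round sphere, then
$X$ is hyperbolic space. That result is an input in \cite{WW2}. Here it is
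proved along the way.
\end{remark}

The earlier proofs descend from an Obata-type argument of Gursky and Han
\cite{GH}, as does Wu's recent inequality for the type I invariant \cite{Wu}.
One solves a boundary value problem on $\overline{X}$ and integrates a
curvature identity for the solution. In \cite{WW2} this takes Lee's
eigenfunction \cite{Lee}, a modified energy, a family of subcritical problems,
a Bochner identity and a third order expansion at the boundary. The equality
case requires in addition a minimizer, the solution of the Yamabe problem on
closed manifolds (hence the positive mass theorem), and \cite{DJ,LQS}.

We instead estimate the energy of an arbitrary metric $g\in[\overline{g}]$
directly. A linear problem on $\Sigma$ produces a conformal metric $h$ for
which $R_{h}h$ is a constant multiple of $g|_{\Sigma}$. This metric determines
a family of geodesics issuing from infinity, along which the Riccati inequality
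controls the mean curvature. Completing a square on each geodesic gives the
inequality, and no equation is solved in the interior. The same two tools,
applied to the metric that a point of $X$ induces at infinity, give the volume
estimate of \cite{DJ,LQS}. The equality case then follows from \eqref{esc} and
the Bishop--Gromov theorem.

The tools themselves are known. Comparison geometry for the distance to a
hypersurface goes back to Heintze--Karcher \cite{HK} and Kasue \cite{K}, and
Savo \cite{S} used it to bound Robin eigenvalues. On conformally compact
manifolds it was used by Cai--Galloway \cite{CG} and X.~Wang \cite{Wa}, and by
Jin \cite{J}, who obtained an inradius estimate and its rigidity from a Yamabe
metric at infinity. Passing from the first eigenvalue of the conformal
Laplacian to the Yamabe invariant is Hijazi's device \cite{H}, and Raulot
\cite{R2} proved an eigenvalue form of Theorem \ref{main} for Einstein metrics
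by the Obata method. What appears to be new is the combination: $h$ is adapted
to the test metric, and its scalar curvature is allowed to vary from one
geodesic to the next.

Section 2 sets up the two tools. Section 3 estimates the Yamabe quotient and
the volume growth, and deduces Theorem \ref{main}. Section 4 records what the
argument gives on compact manifolds.

\section{Preliminaries}

In Sections 2 and 3 we assume the hypotheses of Theorem \ref{main} and write
\[
m=n-1,\qquad y=\sqrt{\frac{Y(\Sigma)}{m(m-1)}}.
\]
In every dimension the inequality to be proved is then $Q\geq2my$. As in
\cite{WW2}, $X$ is connected, $\overline{g}$ is of class $C^{4,\alpha}$, and
$|d\overline{r}|_{\overline{g}}=1$ on $\Sigma$. Conformal factors on
$\overline{X}$ and on $\Sigma$ are taken in $C^{4,\alpha}$. By the Schauder
estimates this class contains the minimizer in \eqref{esc} and the functions
used in Lemma \ref{choice} below. Distances, gradients and volumes in $X$ refer
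to $g_{+}$ unless marked otherwise.

Let $h\in[\overline{g}|_{\Sigma}]$ and put $\kappa=R_{h}/(m(m-1))$. There is a
defining function $r$ near $\Sigma$, called geodesic, such that
\[
g_{+}=r^{-2}(dr^{2}+h_{r}),\qquad h_{r}|_{r=0}=h
\]
(see \cite{Lee}); both $r$ and $r^{2}g_{+}$ are $C^{3}$ up to $\Sigma$. For
small $\varepsilon$ let $\Sigma_{\varepsilon}=\{r=\varepsilon\}$, and let
$X_{\varepsilon}$ be the compact region it bounds. With respect to the normal
pointing to infinity, $\Sigma_{\varepsilon}$ has principal curvatures
$1+O(\varepsilon)$. Its scalar curvature is
$\varepsilon^{2}R_{h}+o(\varepsilon^{2})$.

Extend $t=\log r$, and with it $r$, to all of $X$ by setting
$t=\log\varepsilon+\operatorname{dist}(\cdot,\Sigma_{\varepsilon})$ on
$X_{\varepsilon}$. The extension is $1$-Lipschitz and does not depend on
$\varepsilon$. For $x\in\Sigma$ the curve $r\mapsto(r,x)$ is a geodesic with
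arclength parameter $t$. Continue it up to its cut point $t=\tau(x)<\infty$,
where it ceases to minimize the distance to $\Sigma_{\varepsilon}$, and call it
the \emph{ray from $x$}. The rays, with their endpoints, cover $X$. The
endpoints form a null set, and on its complement
\[
dv=J\,dt\,d\sigma_{h},\qquad r^{m}J\to1\quad\text{as }r\to0.
\]
Let $m\eta=-\Delta t$ be the mean curvature of the level sets of $t$. With a
prime denoting $\partial/\partial t$, along each ray we have
\begin{equation}\label{ric}
J'=-m\eta J,\qquad
\eta'=\frac{1}{m}\big(|D^{2}t|^{2}+Ric(\nabla t,\nabla t)\big)\geq\eta^{2}-1.
\end{equation}

\begin{lemma}\label{comp}
Suppose $\kappa(x)\geq0$, and put $q=\frac12\sqrt{\kappa(x)}\,r$ along the ray
from $x$. Then for $t<\tau(x)$,
\[
q<1,\qquad\eta\geq\frac{1+q^{2}}{1-q^{2}},\qquad
J\leq\Big(\frac{1-q^{2}}{r}\Big)^{m}.
\]
\end{lemma}

\begin{proof}
By the Gauss equation and the asymptotic Einstein condition, the scalar
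curvature of $\Sigma_{r}$ is
\[
R_{g_{+}}-2Ric(\nabla t,\nabla t)+m^{2}\eta^{2}-|D^{2}t|^{2}
\leq m(m-1)(\eta^{2}-1)+o(r^{2}).
\]
Thus $\eta^{2}-1\geq\kappa r^{2}+o(r^{2})$. Since $\eta\to1$, the function
$z=(\eta-1)/(\eta+1)$ satisfies $\liminf_{r\to0}z/r^{2}\geq\kappa/4$. As long
as $\eta>-1$, \eqref{ric} gives $z'\geq2z$, so $z/r^{2}$ is nondecreasing and
$z\geq q^{2}\geq0$. Hence $\eta\geq1$ on the whole ray and $q^{2}\leq z<1$,
which proves the first two bounds. The third follows by integrating
$(\log(r^{m}J))'=m(1-\eta)\leq m(\log(1-q^{2}))'$.
\end{proof}

In particular $\Sigma$ is connected, as was shown in \cite{WY,CG}. Indeed,
since $Y(\Sigma)\geq0$, we can choose $h$ with $\kappa\geq0$ on some component
$\Sigma'$. If there are other components, let $d_{1}$ and $d_{2}$ be the
distances to $\Sigma'_{\varepsilon}$ and to
$\Sigma_{\varepsilon}\setminus\Sigma'_{\varepsilon}$. At the interior points of
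a shortest geodesic joining these two sets, both functions are $C^{2}$ and
$d_{1}+d_{2}$ is minimal. The proof of Lemma \ref{comp} applies along this
geodesic and gives $\Delta d_{1}\leq-m$, while
$\Delta d_{2}=-m+O(\varepsilon)<0$ near its far end. This contradicts
$\Delta(d_{1}+d_{2})\geq0$.

The second tool tells us how to choose $h$.

\begin{lemma}\label{choice}
For every $\gamma\in[\overline{g}|_{\Sigma}]$ there are a metric $h\in[\gamma]$
and a constant $\lambda\geq0$ such that
\[
\kappa h=\lambda^{2}\gamma,\qquad\lambda V(\gamma)^{1/m}\geq y.
\]
\end{lemma}

\begin{proof}
It suffices to find $h$ and a constant $\mu$ with $R_{h}h=\mu\gamma$ and
$\mu V(\gamma)^{2/m}\geq Y(\Sigma)$. If $m=2$, put
$\mu=4\pi\chi(\Sigma)/V(\gamma)$, solve $2\Delta_{\gamma}w=R_{\gamma}-\mu$, and
take $h=e^{2w}\gamma$. If $m\geq3$, let $\mu$ be the first eigenvalue of
$-\frac{4(m-1)}{m-2}\Delta_{\gamma}+R_{\gamma}$, let $w>0$ be an eigenfunction,
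and take $h=w^{4/(m-2)}\gamma$. Then $R_{h}h=\mu\gamma$, and the definition of
$Y(\Sigma)$ gives $Y(\Sigma)\|w\|_{2m/(m-2)}^{2}\leq\mu\|w\|_{2}^{2}$, with
norms taken for $\gamma$. So $\mu\geq0$, and H\"older's inequality gives
$Y(\Sigma)\leq\mu V(\gamma)^{2/m}$.
\end{proof}

\section{Estimates on Yamabe Quotients and Volume Growth}

Positive test functions suffice in the definition of $Q$, so
\begin{equation}\label{Qdef}
Q(\overline{X},\Sigma,[\overline{g}])
=\inf_{g\in[\overline{g}]}\frac{E_{g}(1)}{V(g|_{\Sigma})^{1-1/m}}.
\end{equation}

\begin{theorem}\label{energy}
Let $g\in[\overline{g}]$ and $\gamma=g|_{\Sigma}$, and let $h,\lambda$ be given
by Lemma \ref{choice}. Then
\[
E_{g}(1)\geq2m\lambda V(\gamma).
\]
If equality holds, then $\lambda^{m}V(\gamma)\geq\omega_{m}$.
\end{theorem}

\begin{proof}
Write $g=\rho^{2}g_{+}$ and $f=\log\rho$, and use the rays determined by $h$.
On $\Sigma$ we have $\gamma=(\rho/r)^{2}h$, and therefore
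\begin{equation}\label{kap}
\sqrt{\kappa}=\lambda\rho/r\quad\text{on }\Sigma.
\end{equation}
Let $E_{\varepsilon}$ be the energy $E_{g}(1)$ computed on $X_{\varepsilon}$,
so that $E_{\varepsilon}\to E_{g}(1)$ as $\varepsilon\to0$. By conformal
invariance it equals $E_{g_{+}}(\rho^{(m-1)/2})$ on $X_{\varepsilon}$. As
$R_{g_{+}}\geq-m(m+1)$,
\begin{equation}\label{e1}
\frac{E_{\varepsilon}}{m}\geq
\int_{X_{\varepsilon}}\big[(m-1)|\nabla f|^{2}-(m+1)\big]\rho^{m-1}dv
+2\int_{\Sigma_{\varepsilon}}\eta\,\rho^{m-1}d\sigma.
\end{equation}

On each ray put $\psi=(1-q)/(1+q)$. (If $X=\mathbb{H}^{n}$ and $g$ is the flat
metric of the ball, then $\psi=f'$.) From $q'=q$ and Lemma \ref{comp} we get
\[
0<\psi\leq1,\qquad2\psi'=\psi^{2}-1,\qquad2\eta\psi\geq1+\psi^{2},\qquad
\eta-\psi\geq\frac{2q}{1-q^{2}}\geq\sqrt{\kappa}\,r.
\]
Consequently
\begin{align*}
\frac{(2\psi\rho^{m-1}J)'}{\rho^{m-1}J}
&=2\psi'-2m\eta\psi+2(m-1)\psi f'\\
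&\leq-(m+1)-(m-1)\psi^{2}+2(m-1)\psi f'\\
&=(m-1)|\nabla f|^{2}-(m+1)-(m-1)|\nabla f-\psi\nabla t|^{2}.
\end{align*}
Multiply by $\rho^{m-1}J$ and integrate over $\log\varepsilon<t<\tau(x)$. The
boundary term at the cut point is nonnegative and may be dropped. Integrating
over $x\in\Sigma$ and inserting the result in \eqref{e1}, we obtain
\begin{equation}\label{e2}
\frac{E_{\varepsilon}}{m}\geq
(m-1)\int_{X_{\varepsilon}}|\nabla f-\psi\nabla t|^{2}\rho^{m-1}dv
+2\int_{\Sigma_{\varepsilon}}(\eta-\psi)\rho^{m-1}d\sigma.
\end{equation}
Since $d\sigma_{g}=\rho^{m}d\sigma$, the last integral is at least
$\int_{\Sigma_{\varepsilon}}\sqrt{\kappa}\,(r/\rho)\,d\sigma_{g}$, which tends
to $\lambda V(\gamma)$ by \eqref{kap}. This proves the inequality.

If equality holds, \eqref{e2} forces $\nabla f=\psi\nabla t$ almost everywhere.
Near $\Sigma$ both sides are continuous, so $\rho$ is constant on each
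$\Sigma_{\varepsilon}$, and $\kappa$ is constant by \eqref{kap}. Then $q$ and
$\psi$ are continuous on $X$, and $|\nabla f|=\psi$ everywhere. At a maximum
point $p$ of $\rho$ we thus have $q(p)=1$. Hence $\kappa>0$, and $s=-\log q$ is
a nonnegative $1$-Lipschitz function vanishing at $p$. In terms of $s$, Lemma
\ref{comp} says that $J\leq\kappa^{m/2}\sinh^{m}s$. Since
$\kappa^{m/2}d\sigma_{h}=\lambda^{m}d\sigma_{\gamma}$,
\[
\Vol B(p,\delta)\leq\Vol\{s<\delta\}
\leq\lambda^{m}V(\gamma)\int_{0}^{\delta}\sinh^{m}s\,ds.
\]
Dividing by $\delta^{n}/n$ and letting $\delta\to0$ gives
$\omega_{m}\leq\lambda^{m}V(\gamma)$.
\end{proof}

Next fix $p\in X$ and put $d=\operatorname{dist}(p,\cdot)$. By the
Bishop--Gromov theorem the limit
\[
\theta=\lim_{T\to\infty}
\frac{\Vol B(p,T)}{\omega_{m}\int_{0}^{T}\sinh^{m}s\,ds}
\]
exists and is at most $1$, and $\theta=1$ only if $X$ is isometric to
$\mathbb{H}^{n}$. The following estimate is due to Li--Qing--Shi \cite{LQS},
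who completed an argument of \cite{DJ}; see \cite{WZ} for a refinement in the
Einstein case. The proof below needs no information on the structure of the cut
locus of $p$.

\begin{theorem}\label{vol}
We have $y^{m}\leq\theta\,\omega_{m}$.
\end{theorem}

We begin with a weak form of an estimate from \cite{DJ,LQS}.

\begin{lemma}\label{cont}
For any geodesic defining function $r$, the function $d+\log r$ extends
continuously to $\overline{X}$.
\end{lemma}

\begin{proof}
Choose a collar $\{r\leq\varepsilon\}$ which misses $p$ and in which the level
sets of $r$ have principal curvatures at least $\frac12$. Let $c$ be a unit
speed minimizing geodesic from $p$ to a point of the collar where $d$ is
differentiable, and put $a=-\langle\nabla t,\dot{c}\rangle$. When $c$ last
meets $\Sigma_{\varepsilon}$ we have $a\geq0$, and from then on
$\dot{a}=-D^{2}t(\dot{c},\dot{c})\geq\frac12(1-a^{2})$. This final piece of $c$
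has length $\ell\geq\log(\varepsilon/r)$, so at its endpoint
\[
-r\,\partial_{r}d=a\geq\tanh(\ell/2)\geq1-2e^{-\ell}\geq1-2r/\varepsilon.
\]
Thus $0\leq\partial_{r}(d+\log r)\leq2/\varepsilon$ almost everywhere in the
collar. As $d$ is locally Lipschitz, $d+\log r$ converges uniformly as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vol}]
Let $r_{0}$ be the geodesic defining function of a fixed metric
$h_{0}\in[\overline{g}|_{\Sigma}]$. By Lemma \ref{cont}, $\phi=2e^{-d}/r_{0}$
is positive and continuous on $\overline{X}$. We have
$B(p,T)=\{r_{0}\phi>2e^{-T}\}$, and
$dv=(1+o(1))r_{0}^{-m-1}dr_{0}\,d\sigma_{h_{0}}$ near $\Sigma$. Hence
$\Vol B(p,T)\sim\frac{1}{m}(e^{T}/2)^{m}\int_{\Sigma}\phi^{m}d\sigma_{h_{0}}$,
that is,
\[
\int_{\Sigma}\phi^{m}d\sigma_{h_{0}}=\theta\,\omega_{m}.
\]

Take a smooth function $\widetilde{\phi}>\phi$ on $\Sigma$, and apply Lemma
\ref{choice} to $\gamma=\widetilde{\phi}^{2}h_{0}$. Let $r$ be the geodesic
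defining function of the resulting metric $h$. Since $h=(r/r_{0})^{2}h_{0}$, we
have $\sqrt{\kappa}\,r/r_{0}=\lambda\widetilde{\phi}$ on $\Sigma$. The point
$p$ lies on the ray from some $x\in\Sigma$, possibly at its end, so
$\sqrt{\kappa(x)}\,r(p)\leq2$ by Lemma \ref{comp}. On the part of this ray
between $x$ and $p$ we have $d\leq\log(r(p)/r)$, and therefore
\[
\sqrt{\kappa(x)}\,r\leq2r/r(p)\leq2e^{-d}=\phi\,r_{0}.
\]
Dividing by $r_{0}$ and approaching $x$ gives
$\lambda\widetilde{\phi}(x)\leq\phi(x)$, so $\lambda<1$. By Lemma \ref{choice},
\[
y^{m}\leq\lambda^{m}V(\gamma)
\leq\int_{\Sigma}\widetilde{\phi}^{m}d\sigma_{h_{0}}.
\]
Now let $\widetilde{\phi}$ tend uniformly to $\phi$.
\end{proof}

The main result follows from these two estimates.

\begin{proof}[Proof of Theorem \ref{main}]
Let $g\in[\overline{g}]$, scaled so that $V(g|_{\Sigma})=1$. By Theorem
\ref{energy} and Lemma \ref{choice},
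\begin{equation}\label{chain}
E_{g}(1)\geq2m\lambda\geq2my.
\end{equation}
In view of \eqref{Qdef}, this proves $Q\geq2my$.

Suppose $Q=2my$. We claim that $y^{m}\geq\omega_{m}$. If not, then
$0\leq Q<2m\omega_{m}^{1/m}$, and \eqref{esc} provides a metric $g$ for which
both inequalities in \eqref{chain} are equalities. The second assertion of
Theorem \ref{energy} then gives $y^{m}=\lambda^{m}\geq\omega_{m}$, a
contradiction. The claim and Theorem \ref{vol} give $\theta=1$, so $X$ is
isometric to $\mathbb{H}^{n}$.

Conversely, the compactification of $\mathbb{H}^{n}$ is the Euclidean ball, for
which $y^{m}=\omega_{m}$ and $Q=2m\omega_{m}^{1/m}$.
\end{proof}

\section{A Remark on Compact Manifolds with Boundary}

An example in \cite[Section 4]{WW2} shows that the inequality of Theorem
\ref{main} can fail on a compact manifold with $Ric\geq-(n-1)$, even if all
principal curvatures of the boundary are at least $1$. The estimate along rays
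does survive, with the mean curvature in the role of $\kappa$.

\begin{theorem}
Let $(M^{n},g)$, $n\geq3$, be compact and connected, with $Ric\geq-(n-1)$ and
with $H\geq n-1$ on $\Sigma=\partial M\neq\emptyset$. Then for all
$u\in H^{1}(M)$,
\[
E_{g}(u)\geq2\int_{\Sigma}\sqrt{H^{2}-(n-1)^{2}}\;u^{2}\,d\sigma_{g}.
\]
\end{theorem}

\begin{proof}
We may assume that $u=\rho^{(m-1)/2}$ is smooth and positive, where $m=n-1$.
Let $t$ be the distance to $\Sigma$. On the normal geodesic from $x\in\Sigma$
put $q=e^{t}\sqrt{(H(x)-m)/(H(x)+m)}$. As in Lemma \ref{comp}, $z'\geq2z$ gives
$q<1$ and $\eta\geq(1+q^{2})/(1-q^{2})$, now with equality at $t=0$. The
derivation of \eqref{e2} applies unchanged and yields
$E_{g}(u)\geq2m\int_{\Sigma}(\eta-\psi)u^{2}d\sigma_{g}$. Finally,
$\eta-\psi=\sqrt{\eta^{2}-1}$ on $\Sigma$.
\end{proof}

Equality holds on every geodesic ball of $\mathbb{H}^{n}$ for
$u=(1+\cosh d)^{-(n-2)/2}$, where $d$ is the distance to the center.

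\end{document}
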